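\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\tb}{\widetilde\beta}

\begin{document}

\title[Birational invariance away from the base locus]{Birational invariance in Gromov--Witten theory away from the base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A birational morphism usually changes Gromov--Witten invariants in a way that depends on the curves in its center. We show that a cycle avoiding the base locus of an adjoint divisor supports descendants only up to an explicit order, and that the invariants of exactly that order are preserved by every birational morphism whose center the cycle avoids. This defines invariants of terminal minimal models in all dimensions. It also shows that the nonzero eigenvalues of quantum multiplication by the Euler class all come from the base locus of the canonical divisor.
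\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

Which Gromov--Witten invariants of a smooth projective variety $X$ survive an arbitrary birational morphism $h\colon Y\to X$? Abramovich and Wise \cite{AW} proved that logarithmic invariants survive logarithmic modifications, and they asked for a comparison of ordinary invariants when $h$ is not toroidal. Theorem~\ref{thm:main} gives such a comparison for a class of invariants singled out by the birational geometry of $X$. It assumes nothing about the singularities or the normal geometry of the center of $h$.

Let $n=\dim X$. For $\alpha\in H^j(X)$ put $|\alpha|=j/2$ and $\dim\alpha=n-|\alpha|$. Call a descendant insertion $\tau_k(\alpha)$ \emph{positive} if $k+|\alpha|\ge1$. This excludes only the primary insertions from $H^0(X)$ and $H^1(X)$.

A class $\gamma\in H^*(X)$ \emph{avoids} a subset $T\subset X$ if $f^*\gamma=0$ for every morphism $f$ from a smooth connected projective variety to $X$ with image in $T$. For example, the class of a topological cycle disjoint from $T$ avoids $T$. The \emph{center} of $h$ is the image of its exceptional locus. A curve class $\beta$ on $X$ has a distinguished lift $h^!\beta$ to $Y$, defined by $D\cdot h^!\beta=h_*D\cdot\beta$ for all divisors $D$ on $Y$. We write $\bB_-$ for the diminished base locus, which is recalled in Section~\ref{sec:baseloci}.

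Throughout the paper, the genus $g$ is arbitrary if $n\ge3$ and is zero if $n\le2$.

\begin{theorem}\label{thm:main}
Let $L$ be a nef $\bQ$-divisor on $X$, possibly zero, and let $\gamma$ be a homogeneous class that avoids $\bB_-(K_X+L)$. Let $\Theta$ be a product of positive insertions, possibly empty, and let $\beta$ be a curve class.
\begin{enumerate}
\item If $k>\dim\gamma-2+L\cdot\beta$, then $\langle\tau_k(\gamma)\,\Theta\rangle^X_{g,\beta}=0$.
\item Suppose that $k=\dim\gamma-2+L\cdot\beta$. Let $h\colon Y\to X$ be a birational morphism of smooth projective varieties whose center $\gamma$ avoids. Then
\[
\langle\tau_k(\gamma)\,\Theta\rangle^X_{g,\beta}
=\langle\tau_k(h^*\gamma)\,h^*\Theta\rangle^Y_{g,h^!\beta},
\]
and the right side vanishes if $h^!\beta$ is replaced by any other lift of $\beta$.
\end{enumerate}
\end{theorem}

When $K_X+L$ is nef, part (1) follows from the dimension axiom. In general it is not a statement about actual curves. A stable map through $\gamma$ may have many components inside the base locus, and they may make the virtual dimension arbitrarily large. The theorem says that this extra dimension cannot be used at the point that carries $\gamma$.

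The hypothesis on $\gamma$ is needed. Let $X$ be the blowup of a point on a variety of dimension $n\ge2$ with nef canonical class, and let $\ell$ be a line in the exceptional divisor. Then $\langle\tau_{n-2}([\ell])\rangle_{0,\ell}=-1$, although $n-2>\dim[\ell]-2$.

\subsection{Base loci}\label{sec:baseloci}

We collect the facts about base loci that we use, referring to \cite{ELMNP,Nak} for a full account.

The stable base locus $\bB(D)$ of a $\bQ$-divisor $D$ on $X$ is the intersection of the supports of the effective $\bQ$-divisors that are $\bQ$-linearly equivalent to $D$. It is the base locus of $|mD|$ for sufficiently divisible $m$. For an ample divisor $A$, the \emph{diminished base locus} is
\[
\bB_-(D)=\bigcup_{\varepsilon\in\bQ_{>0}}\bB(D+\varepsilon A).
\]
It does not depend on $A$ and is contained in $\bB(D)$. It is empty exactly when $D$ is nef, and it is all of $X$ exactly when $D$ is not pseudoeffective.

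Suppose that $D$ is pseudoeffective. The prime divisors in $\bB_-(D)$ are the components of the negative part of Nakayama's $\sigma$-decomposition of $D$, and there are finitely many of them \cite[Proposition~2.8]{ELMNP}, \cite[Section~III.1]{Nak}. We use this in the following form.

\begin{lemma}\label{lem:uniform}
If $D$ is pseudoeffective, there is a constant $c\in(0,1]$ with the following property. For all small rational $\varepsilon>0$, every prime divisor in $\bB_-(D)$ has coefficient at least $c$ in every effective $\bQ$-divisor that is $\bQ$-linearly equivalent to $D+\varepsilon A$.
\end{lemma}

\subsection{Implication for singular varieties}

Minimal models are usually singular, so their spaces of stable maps have no natural virtual class. Theorem~\ref{thm:main} identifies invariants of a resolution that belong to the singular variety itself.

Let $V$ be a projective $\bQ$-factorial terminal variety of dimension $n$. Let $L$ be a nef $\bQ$-divisor on $V$ such that $K_V+L$ is nef. Choose a projective resolution $f\colon X\to V$ that is an isomorphism over the regular locus $V_{\rm reg}$. A class $\gamma\in H_c^{2n-2d}(V_{\rm reg})$ extends by zero to $X$. For a curve class $b$ on $V$ such that $k=d-2+L\cdot b$ is a nonnegative integer, put
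\[
\langle\tau_k(\gamma)\rangle^V_{g,b}=\sum_{f_*\beta=b}\langle\tau_k(\gamma)\rangle^X_{g,\beta}.
\]

\begin{corollary}\label{cor:terminal}
\begin{enumerate}
\item This sum has at most one nonzero term, and it does not depend on the resolution.
\item Take $L=0$, and let $V'$ be another projective $\bQ$-factorial terminal variety with nef canonical class. Let $V\dashrightarrow V'$ be birational, and suppose that $\gamma$ has compact support in a smooth open set on which this map is an isomorphism. Then
\[
\langle\tau_{d-2}(\gamma)\rangle^V_{g,b}=\langle\tau_{d-2}(\gamma)\rangle^{V'}_{g,b'},
\]
where $b$ and $b'$ have the same degrees on corresponding divisors.
\end{enumerate}
\end{corollary}

Terminal singularities have codimension at least three, so complete intersection surfaces always give classes $\gamma$ for part (1). If $-K_V$ is nef we may take $L=-K_V$. Part (1) then defines all the one-point genus zero descendants of $V$ along its regular locus, including the quantum period.

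\subsection{Implication for quantum cohomology}\label{sec:QH}

Put $H=H^*(X,\bC)$ and fix a nef $\bQ$-divisor $L$. We form quantum cohomology using the curve classes with $L\cdot\beta=0$. For $L=0$ this is the whole theory. If $L$ is the pullback of an ample divisor under a contraction, it is the theory of the contracted curves.

Let $\mathbf t=\sum t_i\phi_i$ be the generic point of a graded subspace of $\bigoplus_{p\ge1}H^{2p}(X,\bC)$, with homogeneous basis $\phi_i$. The zero subspace gives small quantum cohomology. Let $R$ be the ring of formal series in the $t_i$ and the Novikov monomials $Q^\beta$, and let $\bF$ be an algebraic closure of its fraction field. Write
\[
\langle\!\langle\cdots\rangle\!\rangle=\sum_{L\cdot\beta=0}\ \sum_{m\ge0}\frac{Q^\beta}{m!}\langle\cdots\,\mathbf t^m\rangle_{0,\beta}.
\]
The quantum product $*$, the Euler class $\cE$ and the fundamental solution $S$ are given by
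\begin{gather*}
(a*a',\gamma)=\langle\!\langle a,a',\gamma\rangle\!\rangle,\qquad
\cE=c_1(X)+\sum(1-|\phi_i|)\,t_i\phi_i,\\
(Sa,\gamma)=(a,\gamma)+\sum_{k\ge0}z^{-k-1}\langle\!\langle a,\tau_k(\gamma)\rangle\!\rangle .
\end{gather*}

Let $B=\bB_-(K_X+L)$. Let $H_B\subset H$ be the span of the Gysin images of all smooth connected projective varieties mapping into $B$. It is a graded ideal and a sub-Hodge structure, and its annihilator under the Poincar\'e pairing consists of the classes that avoid $B$. The part of the quantum $D$-module \emph{supported on $B$} is
\[
\cK=\{m\in H\otimes\bF[z]\ :\ \text{all coefficients of $Sm$ lie in $H_B\otimes\bF$}\}.
\]
Since $S$ is an infinite series in $z^{-1}$, nothing in the definition prevents $\cK$ from being zero.

\begin{theorem}\label{thm:QH}
\begin{enumerate}
\item The module $\cK$ is a direct summand of $H\otimes\bF[z]$ of rank $\dim H_B$.
\item Its fiber $\cK/z\cK\subset H\otimes\bF$ contains every generalized eigenspace of $\cE*$ with nonzero eigenvalue.
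\item If the $\phi_i$ are Hodge classes, then $\cK/z\cK$ and $H_B\otimes\bF$ are isomorphic representations of the Hodge group of $X$.
\end{enumerate}
\end{theorem}

Thus $\cE*$ has at most $\dim H_B$ nonzero eigenvalues, counted with multiplicity. For $L=0$ and $\mathbf t=0$, their number is a symplectic deformation invariant. It therefore bounds the homology of the canonical base locus from below for every projective structure in the deformation class. In the language of \cite{KKPY}, parts (2) and (3) say that the Hodge atoms with nonzero eigenvalue all occur in the homology of the base locus. No minimal model of $X$ is assumed to exist.

\subsection{Earlier work}

Ordinary invariants have been compared under birational maps in several ways.
\begin{enumerate}
\item Gathmann \cite{Gathmann}, J.~Hu \cite{Hu}, Lai \cite{Lai} and Manolache \cite{Manolache} proved invariance under a smooth blowup, with hypotheses on the center or its normal bundle. Theorem~\ref{thm:main} places the hypothesis on one insertion instead.
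\item Maulik and Pandharipande \cite{MP} related relative and absolute invariants by a triangular system. J.~Hu, T.-J.~Li and Ruan \cite{HLR} used such a system to carry a minimal invariant with a point insertion through blowups. Section~\ref{sec:degeneration} adapts their arguments. Maulik and Ranganathan \cite{MR} have extended the reconstruction to normal crossings pairs.
\item A.-M.~Li and Ruan \cite{LR} treated threefold flops. McLean \cite{McLean} compared birational Calabi--Yau manifolds through a common open set. He, Sheshmani and Yau \cite{HSY} defined invariants of singular threefolds on a resolution and proved their independence of it by weak factorization. This is the closest precedent for Corollary~\ref{cor:terminal}.
\item Iritani \cite{Iritani} decomposed the quantum $D$-module of a smooth blowup, and Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY} built birational invariants from that decomposition. Halpern-Leistner \cite{HL} proposed that the quantum differential equation governs a noncommutative minimal model program.
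\item Kawatani and Okawa \cite{KO} proved that one side of any semiorthogonal decomposition of $D^b(X)$ is supported on the base locus of $|K_X|$. Theorem~\ref{thm:QH} is a quantum counterpart with the smaller set $\bB_-(K_X)$. The categorical statement is false for this smaller set, as line bundles on Enriques surfaces show.
\end{enumerate}

Our results have two limits. Theorem~\ref{thm:main} makes no comparison below the extremal order of descendants. We also prove no converse: we do not show that the base locus must produce nonzero invariants. In particular, we do not settle whether Kodaira dimension is a symplectic deformation invariant \cite[Question~1.1]{Wu}.

\subsection{Outline of proof}

Fix a homogeneous class $\gamma$ and an integer $k\ge0$. We write $\gamma$ also for its pullback to any variety over $X$. For a smooth projective variety $X'$ with a birational morphism to $X$, put
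\[
\Sigma(X')=\bigl\{\beta\ :\ \langle\tau_k(\gamma)\,\Theta\rangle^{X'}_{g,\beta}\ne0\text{ for some $g$ and some positive $\Theta$}\bigr\}.
\]
Here $\Theta$ may involve any classes on $X'$. Write $\beta'\le\beta$ if $\beta-\beta'$ is effective or zero.

In Section~\ref{sec:degeneration} we convert relative invariants into absolute ones.

\begin{proposition}\label{prop:relative}
Let $E\subset X$ be a smooth connected divisor that $\gamma$ avoids. Suppose that a relative invariant $\langle\tau_k(\gamma)\,\Theta\mid\mu\rangle^{X,E}_{g,\beta}$ is nonzero, with $\Theta$ positive and $\mu$ nonempty. Then there is $\beta'\in\Sigma(X)$ with $\beta'\le\beta$ and $E\cdot\beta'>0$.
\end{proposition}

In Section~\ref{sec:blowup} we deduce a criterion for invariance under one blowup.

\begin{proposition}\label{prop:blowup}
Let $Z\subsetneq X$ be a smooth connected subvariety that $\gamma$ avoids. Let $\pi\colon\tX\to X$ be its blowup and $E=\pi^{-1}(Z)$; we allow $Z$ to be a divisor. Fix $\beta$, and suppose that $E\cdot\tb\le0$ for every $\tb\in\Sigma(\tX)$ with $\pi_*\tb\le\beta$.
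\begin{enumerate}
\item Every $\tb\in\Sigma(\tX)$ with $\pi_*\tb=\beta$ satisfies $E\cdot\tb=0$.
\item If $Z$ has codimension at least two, then for all $g$ and all positive $\Theta$,
\[
\langle\tau_k(\gamma)\,\Theta\rangle^X_{g,\beta}=\langle\tau_k(\gamma)\,\pi^*\Theta\rangle^{\tX}_{g,\pi^!\beta}.
\]
\end{enumerate}
\end{proposition}

The main step is in Section~\ref{sec:baselocus}. We resolve the base locus and take a smallest class in $\Sigma$ that has nonzero degree on one of its components. By Proposition~\ref{prop:blowup}, this class has nonnegative degree on all the components at once. Numerically it therefore behaves like a curve that is not contained in the base locus, and this contradicts the dimension axiom. Only one smooth divisor is degenerated at a time, so no gluing formula for normal crossings is needed. The outcome is

\begin{proposition}\label{prop:extremal}
Suppose that $L$ is nef and that $\gamma$ avoids $\bB_-(K_X+L)$. Let $\beta\in\Sigma(X)$. Then $k\le\dim\gamma-2+L\cdot\beta$. If equality holds, then $D\cdot\beta=0$ for every prime divisor $D\subset\bB_-(K_X+L)$.
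\end{proposition}

Theorem~\ref{thm:main} and Corollary~\ref{cor:terminal} follow in Section~\ref{sec:birational}, using weak factorization. Theorem~\ref{thm:QH} is proved in Section~\ref{sec:connection}.

\subsection{Conventions}

Varieties are irreducible and defined over $\bC$, and cohomology has complex coefficients. Curve classes are taken modulo numerical equivalence, so only finitely many effective classes lie below a given one. Invariants count connected curves and are zero in unstable cases. Odd classes follow the Koszul sign rule.

\section{Degeneration to the normal cone}\label{sec:degeneration}

\subsection{The degeneration formula}\label{sec:formula}

Let $E$ be a smooth divisor in $X$. A relative condition is a list $\mu=((\mu_1,\delta_1),\dots,(\mu_\ell,\delta_\ell))$ of positive contact orders $\mu_i$ and classes $\delta_i\in H^*(E)$, with $\sum\mu_i=E\cdot\beta$. We write $\ell(\mu)$ for its length, and $\langle\cdots\mid\mu\rangle^{X,E}_{g,\beta}$ for the relative invariant with ordered relative markings.

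Let $Z$, $\tX$ and $E$ be as in Proposition~\ref{prop:blowup}. The blowup $\mathcal X$ of $X\times\bA^1$ along $Z\times0$ has general fiber $X$ and special fiber $\tX\cup_EP$, where $P=\bP(N_{Z/X}\oplus\cO)$. We use the degeneration formula of \cite{LR,Li}, written in terms of connected invariants as in \cite{AF,KLR}.

It expresses an invariant of $X$ of genus $g$ and class $\beta$, with insertions extended to $\mathcal X$, as a finite sum over connected bipartite graphs $\Gamma$ with the following data.
\begin{enumerate}
\item Each vertex $v$ lies on $\tX$ or on $P$. It carries a genus $g_v$, an effective class $\beta_v$, and some of the markings.
\item Each edge carries a positive contact order, and the orders at $v$ sum to $E\cdot\beta_v$.
\item The images of the $\beta_v$ in $X$ sum to $\beta$, and $g=\sum g_v+h^1(\Gamma)$.
\end{enumerate}
To obtain the contribution of $\Gamma$, one multiplies the relative invariants of the vertices and contracts each edge with the diagonal class of $E$. The result is weighted by the product of the contact orders and divided by $|\operatorname{Aut}\Gamma|$.

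We extend $\gamma$ and the classes in $\Theta$ to $\mathcal X$ by pullback from $X$. Since $\gamma|_Z=0$, the extension of $\gamma$ vanishes on $P$. Hence in every contributing graph, $\tau_k(\gamma)$ lies at a vertex on $\tX$. We call this vertex the \emph{root}. If the root has no edges, it is the whole graph.

\subsection{Fiber classes}

Suppose now that $Z=E$ is a divisor. Then $q\colon P\to E$ is a $\bP^1$-bundle. Let $E_0\subset P$ be the section cut out by the strict transform of $E\times\bA^1$. It is disjoint from the section along which $P$ is glued.

Consider a vertex on $P$ of genus zero whose class is $\nu$ times a fiber. Suppose that it has one edge, and that its insertions are $\tau_{m_i-1}([E_0]\,q^*\delta_i)$ for $i\in I$. Cap these insertions with the virtual class and push forward to $E$ by evaluation at the relative marking. We call the result the \emph{output} of the vertex.

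\begin{lemma}\label{lem:fiber}
The output is $\eta\prod_{i\in I}\delta_i$, where $\eta\in H^{2s}(E)$ and
\[
s=\sum_{i\in I}(m_i-1)-(\nu-1).
\]
If $I=\varnothing$ and $\nu=1$, or if $I=\{i\}$ and $m_i=\nu$, then $\eta=1/\nu!$.
\end{lemma}

\begin{proof}
The curves lie in fibers, so all evaluation maps agree after composition with $q$. The classes $\delta_i$ therefore factor out. The virtual dimension is $(n-1)+(\nu-1+|I|)$, and the remaining insertions have total complex degree $\sum m_i$. This gives the value of $s$.

When $s=0$, the class $\eta$ is a constant, equal to the corresponding invariant of $\bP^1$ relative to a point \cite[Section~1.2]{MP}. In the first case this invariant is $1$. In the second it is $\langle\tau_{\nu-1}(\mathrm{pt})\mid(\nu)\rangle_{0,\nu}=1/\nu!$ \cite{OP}.
\end{proof}

\subsection{From relative to absolute: proof of Proposition~\ref{prop:relative}}

We follow the triangularity argument of \cite{MP,HLR}, keeping $\tau_k(\gamma)$ at the root and keeping all other insertions positive.

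Fix a homogeneous basis of $H^*(E)$ containing $1$, and take the classes in relative conditions from this basis. Call the part $(1,1)$, with contact order $1$ and class $1$, \emph{trivial}. Among the nonzero invariants
\begin{equation}\label{eq:minimal}
\langle\tau_k(\gamma)\,\Theta\mid\mu\rangle^{X,E}_{g,\beta'}
\end{equation}
with $\beta'\le\beta$, $\Theta$ positive and $\mu$ nonempty, choose one by the following rules, in order:
\begin{enumerate}
\item[(a)] $\beta'$ is minimal;
\item[(b)] $g$ is minimal;
\item[(c)] $\Theta$ has as few factors as possible;
\item[(d)] $\ell(\mu)$ is maximal;
\item[(e)] the number $a$ of trivial parts of $\mu$ is maximal.
\end{enumerate}
The last two choices are possible because $\ell(\mu)\le E\cdot\beta'$. As $\mu$ is nonempty, $E\cdot\beta'>0$.

Let $(\mu_i,\delta_i)$, for $1\le i\le r$, be the nontrivial parts of $\mu$, so that $\ell(\mu)=r+a$. Let $\iota\colon E\to X$ be the inclusion. We claim that
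\begin{equation}\label{eq:absolute}
\Bigl\langle\tau_k(\gamma)\,\Theta\prod_{i=1}^r\tau_{\mu_i-1}(\iota_*\delta_i)\Bigr\rangle^X_{g,\beta'}\ne0 .
\end{equation}
The new insertions are positive, so the claim gives $\beta'\in\Sigma(X)$ and proves the proposition.

Apply the degeneration formula with $Z=E$. Extend $\iota_*\delta_i$ by pushing forward $\delta_i$ from the strict transform of $E\times\bA^1$. This extension is zero on the component $X$ of the special fiber and is $[E_0]\,q^*\delta_i$ on $P$. Thus the $r$ new markings lie at vertices on $P$.

Consider a graph with nonzero contribution. Its root has an edge, since otherwise it would have class $\beta'$ and degree zero on $E$. By (a), the class of the root is $\beta'$. Every other vertex therefore has a class that maps to zero in $X$. A vertex on $X$ that has an edge has a nonzero class, so all the other vertices lie on $P$ and have fiber classes. By (b), the root has genus $g$. Hence the graph is a tree and the other vertices have genus zero. In particular, each of them has a single edge. By (c), all factors of $\Theta$ lie at the root.

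Let the vertices on $P$ have contact orders $\nu_1,\dots,\nu_\ell$ and sets of markings $I_1,\dots,I_\ell$. These sets partition $\{1,\dots,r\}$, with empty sets allowed. Let $s_j$ be the integer that Lemma~\ref{lem:fiber} attaches to the $j$th vertex. It is nonnegative, since the output is nonzero. Using $\sum_j\nu_j=E\cdot\beta'=\sum_{i\le r}\mu_i+a$, we find
\[
\sum_js_j=\sum_{i=1}^r(\mu_i-1)-\sum_{j=1}^\ell(\nu_j-1)=\ell-\ell(\mu).
\]
Up to a nonzero factor, the contribution is the relative invariant of the root with contact orders $\nu_j$ and with the outputs as its classes. Expanding the outputs in our basis, we see from (d) that $\ell\le\ell(\mu)$. Therefore $\ell=\ell(\mu)$ and every $s_j$ is zero.

A vertex with $I_j=\varnothing$ now has $\nu_j=1$ and output $1$, so it gives the root a trivial part. There are at least $\ell-r=a$ such vertices, and by (e) there are at most $a$. Each of the remaining $r$ vertices consequently carries exactly one marking $i$. It has contact order $\mu_i$ and output $\delta_i/\mu_i!$.

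This determines the graph. It follows that the left side of \eqref{eq:absolute} is \eqref{eq:minimal} multiplied by
\[
\pm\frac1{a!}\prod_{i=1}^r\frac1{(\mu_i-1)!},
\]
which is nonzero. \qed

\section{A single blowup}\label{sec:blowup}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
The pullback of $\gamma$ avoids $E$, so Proposition~\ref{prop:relative} applies to $(\tX,E)$. Together with the hypothesis, it shows that
\begin{equation}\label{eq:nocontact}
\langle\tau_k(\gamma)\,\Theta'\mid\mu\rangle^{\tX,E}_{g',\beta'}=0
\end{equation}
whenever $\pi_*\beta'\le\beta$, $\Theta'$ is positive, and $\mu$ is nonempty.

First degenerate $\tX$ to the normal cone of $E$. Let $\pi_*\tb=\beta$, and let $\Theta'$ be a product of positive insertions on $\tX$. In the formula for $\langle\tau_k(\gamma)\,\Theta'\rangle^{\tX}_{g,\tb}$, the class of the root is at most $\tb$. By \eqref{eq:nocontact}, a graph whose root has an edge contributes zero. The graph without edges exists only if $E\cdot\tb=0$. This proves (1), and shows that when $E\cdot\tb=0$,
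\begin{equation}\label{eq:up}
\langle\tau_k(\gamma)\,\Theta'\rangle^{\tX}_{g,\tb}=\langle\tau_k(\gamma)\,\Theta'\mid\varnothing\rangle^{\tX,E}_{g,\tb}.
\end{equation}

Now suppose that $Z$ has codimension at least two, and degenerate $X$ to the normal cone of $Z$. Again \eqref{eq:nocontact} leaves only the graph without edges. Its class is a lift of $\beta$ with degree zero on $E$, and $\pi^!\beta$ is the only such lift. Hence
\[
\langle\tau_k(\gamma)\,\Theta\rangle^X_{g,\beta}=\langle\tau_k(\gamma)\,\pi^*\Theta\mid\varnothing\rangle^{\tX,E}_{g,\pi^!\beta}.
\]
Comparison with \eqref{eq:up} gives (2).
\end{proof}

\section{The base locus}\label{sec:baselocus}

In this section we prove Proposition~\ref{prop:extremal}. Put
\[
e=k-\dim\gamma+2 .
\]
Fix $\beta\in\Sigma(X)$ and assume that $e\ge L\cdot\beta$. We must show that $e=L\cdot\beta$, and that $\beta$ has degree zero on the prime divisors in $\bB_-(K_X+L)$. Since $\gamma\ne0$, this base locus is not all of $X$, so $K_X+L$ is pseudoeffective.

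\subsection{The dimension axiom}

Let $X'\to X$ be birational, with $X'$ smooth and projective. If $\langle\tau_k(\gamma)\prod_i\tau_{k_i}(\alpha_i)\rangle^{X'}_{g,\beta'}$ is nonzero, then
\[
-K_{X'}\cdot\beta'=e+\sum_i(k_i+|\alpha_i|-1)+(n-3)g .
\]
The sum is nonnegative for positive insertions, and the last term is nonnegative by our convention on the genus. Thus
\begin{equation}\label{eq:dimension}
K_{X'}\cdot\beta'\le-e\qquad\text{for all }\beta'\in\Sigma(X').
\end{equation}

\subsection{Resolving the base locus}

Fix an ample divisor $A$, and let $c$ be the constant of Lemma~\ref{lem:uniform} for $K_X+L$. Take a rational $\varepsilon>0$ so small that the lemma applies and $\varepsilon A\cdot\beta<c$. Put $B_\varepsilon=\bB(K_X+L+\varepsilon A)$, and choose $m$ such that $B_\varepsilon$ is the base locus of $|m(K_X+L+\varepsilon A)|$.

By Hironaka's theorem there is a sequence of blowups
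\[
p\colon W=X_N\to X_{N-1}\to\dots\to X_0=X,
\]
with smooth connected centers of codimension at least two lying over $B_\varepsilon$, that turns the base ideal into the ideal of a divisor with simple normal crossings support. Let $E_i$ be the components of $p^{-1}(B_\varepsilon)$. They are smooth, and $\gamma$ avoids them and all the centers. We have
\[
K_W+p^*(L+\varepsilon A)\sim_{\bQ}M+\sum_ia_iE_i,
\]
where $M$ is nef and $\sum a_iE_i$ is the sum of $K_{W/X}$ and $1/m$ times the fixed part of the linear system.

Every $a_i$ is at least $c$. Indeed, if $E_i$ is exceptional then its coefficient in $K_{W/X}$ is at least $1$. Otherwise $E_i$ is the strict transform of a prime divisor in $\bB_-(K_X+L)$, and Lemma~\ref{lem:uniform} applies.

Let $\Sigma_j$ be the set of classes in $\Sigma(X_j)$ whose image in $X$ is at most $\beta$. For $\tb\in\Sigma_N$, the nefness of $M$ and of $L+\varepsilon A$, together with \eqref{eq:dimension}, gives
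\begin{equation}\label{eq:key}
\sum_ia_i\,E_i\cdot\tb\ \le\ \bigl(K_W+p^*(L+\varepsilon A)\bigr)\cdot\tb\ \le\ L\cdot\beta-e+\varepsilon A\cdot\beta\ <\ c .
\end{equation}

\begin{lemma}\label{lem:orthogonal}
Every class in $\Sigma_N$ has degree zero on every $E_i$.
\end{lemma}

\begin{proof}
Suppose not, and let $\tb$ be a counterexample that is minimal for the order $\le$ on $W$.

Assume that $E_i\cdot\tb<0$ for some $i$. Apply Proposition~\ref{prop:blowup}(1) to the divisor $E_i\subset W$ and the class $\tb$. The conclusion fails, so the hypothesis fails: there is $\beta'\in\Sigma(W)$ with $\beta'\le\tb$ and $E_i\cdot\beta'>0$. Then $\beta'$ lies in $\Sigma_N$, differs from $\tb$, and is a smaller counterexample.

Hence $E_i\cdot\tb\ge0$ for all $i$, and one of these integers is at least $1$. The left side of \eqref{eq:key} is then at least $c$, which is a contradiction.
\end{proof}

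\subsection{Descent}

\begin{lemma}\label{lem:descent}
Every class in $\Sigma_j$ has degree zero on every prime divisor of $X_j$ that lies over $B_\varepsilon$. Moreover, for $j\ge1$ the blowup $\pi\colon X_j\to X_{j-1}$ satisfies $\pi^!\Sigma_{j-1}\subset\Sigma_j$.
\end{lemma}

\begin{proof}
We use descending induction on $j$. The first assertion for $j=N$ is Lemma~\ref{lem:orthogonal}. Assume it for $j$, and let $\beta'\in\Sigma_{j-1}$.

The exceptional divisor of $\pi$ lies over $B_\varepsilon$, so the hypothesis of Proposition~\ref{prop:blowup} holds for $\pi$ and $\beta'$. Part (2) of that proposition gives $\pi^!\beta'\in\Sigma_j$. If a prime divisor $D\subset X_{j-1}$ lies over $B_\varepsilon$, then so does every component of $\pi^*D$. Therefore $D\cdot\beta'=\pi^*D\cdot\pi^!\beta'=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extremal}]
We have $\beta\in\Sigma_0$, so $p^!\beta\in\Sigma_N$ by Lemma~\ref{lem:descent}. For this class the left side of \eqref{eq:key} is zero, and hence
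\[
e\le L\cdot\beta+\varepsilon A\cdot\beta .
\]
This holds for all small rational $\varepsilon>0$, so $e=L\cdot\beta$. A prime divisor $D\subset\bB_-(K_X+L)$ lies in $B_\varepsilon$ for small $\varepsilon$, and then $D\cdot\beta=0$ by Lemma~\ref{lem:descent}.
\end{proof}

\section{Birational morphisms}\label{sec:birational}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (1) is the first assertion of Proposition~\ref{prop:extremal}. For part (2), let $T$ be the center of $h$.

Let $h'\colon X'\to X$ be any birational morphism of smooth projective varieties that is an isomorphism over $X\smallsetminus T$. Since $K_{X'/X}$ is effective and supported over $T$,
\[
\bB_-(K_{X'}+h'^*L)\subset h'^{-1}\bigl(\bB_-(K_X+L)\cup T\bigr).
\]
An irreducible complex variety contained in a countable union of closed subsets lies in one of them. Thus $\gamma$ avoids $\bB_-(K_X+L)\cup T$, and its pullback avoids $\bB_-(K_{X'}+h'^*L)$.

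Suppose first that $h$ is the blowup of a smooth connected subvariety of codimension at least two, with exceptional divisor $E$. The lines in the fibers of $E$ cover $E$ and have negative degree on $K_Y+h^*L$. Hence $E\subset\bB_-(K_Y+h^*L)$. Let $\tb\in\Sigma(Y)$ satisfy $h_*\tb\le\beta$. Proposition~\ref{prop:extremal}, applied on $Y$, gives
\[
k\le\dim\gamma-2+h^*L\cdot\tb\le\dim\gamma-2+L\cdot\beta=k .
\]
Equality holds throughout, so $E\cdot\tb=0$ by the same proposition. Proposition~\ref{prop:blowup} now gives both the equality of invariants and the vanishing for the other lifts.

In general, the weak factorization theorem \cite[Theorem~0.1.1]{AKMW} joins $X$ to $Y$ by a chain of smooth projective varieties. Consecutive members are related by the blowup of a smooth connected center disjoint from $X\smallsetminus T$. Each member has a morphism to $X$ or to $Y$, and hence to $X$.

Let $\pi\colon X''\to X'$ be a step in this chain, and let $h'\colon X'\to X$ be the structure morphism. As we saw above, the hypotheses of the theorem hold for $X'$, $h'^*L$, $\pi$, and any lift of $\beta$ to $X'$. We may therefore apply the case of a single blowup to each of these lifts. Since $(h'\pi)^!=\pi^!h'^!$, the conclusion of the theorem holds for $h'$ if and only if it holds for $h'\pi$. It holds for the identity of $X$, so it holds for $h$. \qed

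\subsection{Proof of Corollary~\ref{cor:terminal}}

Since $V$ is terminal,
\[
K_X+f^*L=f^*(K_V+L)+F,
\]
where $F$ is exceptional and has positive coefficient along every exceptional divisor. The first summand is nef, so $\bB_-(K_X+f^*L)\subset\operatorname{Supp}F$. In particular, $\gamma$ avoids this base locus.

The inclusion is an equality. To see this, write an ample divisor on $X$ as $A=f^*f_*A-G$ with $G$ exceptional. For small $\varepsilon$, the divisor $K_X+f^*L+\varepsilon A$ is the sum of a pullback from $V$ and the effective exceptional divisor $F-\varepsilon G$. The latter has the same support as $F$ and lies in the fixed part of every multiple.

By Proposition~\ref{prop:extremal}, a class $\beta$ that contributes to the sum has degree zero on every exceptional divisor. These divisors and $f^*N^1(V)$ span $N^1(X)$, so $\beta$ is determined by $f_*\beta$. Thus at most one term is nonzero. Any two of our resolutions are dominated by a third that is also an isomorphism over $V_{\rm reg}$. Theorem~\ref{thm:main}(2) shows that all three give the same sum. This proves (1).

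For (2), recall that a birational map between terminal minimal models is an isomorphism in codimension one, and that it identifies their spaces of numerical divisor classes. Let $U$ be the given open set. Choose resolutions $X$ of $V$ and $X'$ of $V'$ as above, and a smooth projective variety $Y$ that dominates both and is isomorphic to them over $U$.

By Theorem~\ref{thm:main}(2), the two sides of the desired equality are the sums of $\langle\tau_{d-2}(\gamma)\rangle^Y_{g,\beta}$ over the classes $\beta$ that map to $b$ and to $b'$, respectively. The same divisors of $Y$ are exceptional over $V$ and over $V'$, and by the argument above their union is $\bB_-(K_Y)$. So every contributing $\beta$ has degree zero on them. Its images in $V$ and $V'$ then have the same degrees on corresponding divisors. Hence $\beta$ maps to $b$ if and only if it maps to $b'$. \qed

\section{The quantum connection}\label{sec:connection}

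We use the notation of Section~\ref{sec:QH}. Let $\overline H=H/H_B$, let $\rho\colon H\to\overline H$ be the projection, and put $\Phi=\rho\circ S$.

\subsection{Polynomiality}

\begin{lemma}\label{lem:polynomial}
The entries of $\Phi$ are polynomials in $z^{-1}$ of degree at most $n$, with coefficients in $R$.
\end{lemma}

\begin{proof}
The dual of $\overline H$ is the space of classes that avoid $B$. We must therefore show that $\langle\!\langle a,\tau_k(\gamma)\rangle\!\rangle=0$ when $\gamma$ avoids $B$ and $k\ge n$. The curve classes that occur satisfy $L\cdot\beta=0$, and the insertions $\phi_i$ are positive.

If $|a|\ge1$, the vanishing is Theorem~\ref{thm:main}(1). If $a=1$, the string equation turns the correlator into $\langle\!\langle\tau_{k-1}(\gamma)\rangle\!\rangle$. This vanishes by the same theorem, since $k-1>n-2$.

Finally, a class $a\in H^1(X)$ is pulled back from the Albanese variety, which contracts every stable map of genus zero. Its pullbacks by the different evaluation maps therefore agree. The correlator equals $\langle\!\langle1,\tau_k(a\gamma)\rangle\!\rangle$, and $a\gamma$ avoids $B$. This reduces to the previous case.
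\end{proof}

\subsection{The nonzero eigenvalues}

Let $\deg$ be the operator $a\mapsto|a|\,a$, and consider
\[
\nabla=z^2\partial_z+z\deg-\cE*,\qquad\qquad\nabla_0=z^2\partial_z+z\deg-c_1(X)\cup .
\]
We recall why $S\nabla=\nabla_0S$. Let $\xi$ be the derivation of $R$ with $\xi Q^\beta=(c_1(X)\cdot\beta)Q^\beta$ and $\xi t_i=(1-|\phi_i|)t_i$. For $a\in H$, the dimension axiom gives
\[
(\xi+z\partial_z+\deg)Sa=S(\deg a).
\]
The topological recursion relation and the divisor equation give
\[
z\,\xi Sa=S(\cE*a)-c_1(X)\cup Sa .
\]
Eliminating $\xi$ yields the identity. Since $H_B$ is a graded ideal, $\nabla_0$ descends to $\overline H$.

By Lemma~\ref{lem:polynomial}, we may complete $\Phi$ at $z=0$. We obtain a map
\[
\widehat\Phi\colon H\otimes\bF[[z]]\longrightarrow z^{-n}\,\overline H\otimes\bF[[z]]
\qquad\text{with}\qquad\widehat\Phi\,\nabla=\nabla_0\,\widehat\Phi .
\]

\begin{lemma}\label{lem:kernel}
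Every generalized eigenvector of $\cE*$ with nonzero eigenvalue is the value at $z=0$ of an element of $\ker\widehat\Phi$.
\end{lemma}

\begin{proof}
The operator $\nabla$ is $\bF$-linear and acts on each finite-dimensional space $H\otimes\bF[z]/(z^j)$. Let $M_j$ be the sum of its generalized eigenspaces there with nonzero eigenvalue. The maps $M_{j+1}\to M_j$ are surjective. Hence $M_\infty=\varprojlim M_j$ surjects onto $M_1$, which is the sum of the generalized eigenspaces of $\cE*$ with nonzero eigenvalue. Moreover, $\nabla$ is bijective on $M_\infty$.

Each term of $\nabla_0$ raises either the power of $z$ or the complex cohomological degree by one, and the latter can happen at most $n$ times. For every $j\ge0$ we therefore have
\[
\widehat\Phi(M_\infty)=\widehat\Phi(\nabla^jM_\infty)=\nabla_0^j\,\widehat\Phi(M_\infty)\subset z^{j-2n}\,\overline H\otimes\bF[[z]] .
\]
It follows that $\widehat\Phi(M_\infty)=0$.
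\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:QH}]
By Lemma~\ref{lem:polynomial}, $\cK$ is the kernel of the map of finite free $\bF[z]$-modules
\[
\Phi\colon H\otimes\bF[z]\longrightarrow z^{-n}\,\overline H\otimes\bF[z].
\]
It is therefore a direct summand. Modulo the maximal ideal of $R$, the matrix of $\Phi$ is that of the surjection $\rho$. So $\Phi$ has a nonzero minor of size $\dim\overline H$, and $\cK$ has rank $\dim H_B$. This proves (1).

By flatness, $\ker\widehat\Phi=\cK\otimes_{\bF[z]}\bF[[z]]$. Part (2) then follows from Lemma~\ref{lem:kernel}.

For (3), let $G$ be the Hodge group of $H^*(X,\bQ)$. It is reductive, fixes Hodge classes, and preserves $H_B$. Descendant invariants are given by algebraic cycles on powers of $X$, so they are $G$-invariant. If the $\phi_i$ are Hodge classes, it follows that $\Phi$ is $G$-equivariant. The rank computation in the proof of (1) can then be made separately on each isotypic component. It shows that every irreducible representation of $G_\bC$ has the same multiplicity in $\cK/z\cK$ as in $H_B$.
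\end{proof}

\end{document}
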